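\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\numberwithin{equation}{subsection}

\newcommand{\sC}{{\mathcal C}}
\newcommand{\sJ}{{\mathcal J}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sS}{{\mathcal S}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Sm}{{\mathbf{Sm}}}
\newcommand{\id}{{\operatorname{id}}}
\newcommand{\oD}{\mathring{\Delta}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator*{\colim}{colim}

\begin{document}
\addtocounter{section}{-1}

\title[A short proof of Chow's moving lemma]{A short proof of Chow's moving lemma for the homotopy coniveau tower}
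\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Levine's moving lemma for the homotopy coniveau tower, and show that its Nisnevich local form needs no hypothesis concerning finite residue fields.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Levine's version of Chow's moving lemma \cite[Theorem 2.6.2]{Levine} is the geometric fact behind the functoriality of the homotopy coniveau tower, and hence of the spectral sequence from motivic cohomology to $K$-theory. The aim of this paper is to give a short proof of that theorem, starting from the definitions.

To describe the result, let $E$ be a cohomology theory with supports on the smooth schemes over a regular base $B$ of dimension at most one. The tower
\[
\ldots\to E^{(q+1)}(X,-)\to E^{(q)}(X,-)\to\ldots
\]
is assembled from the spectra $E^W(X\times\Delta^n)$, where $W$ has codimension at least $q$ on every face. One may ask in addition that $W$ meet the members of a finite collection $\sC$ of subschemes of $X$ properly, or with a prescribed excess $e$. The theorem says that this does not change the weak homotopy type when $X$ is affine over a field, and that it does not do so Nisnevich locally in general. The precise statement is Theorem~\ref{thm:main}.

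The proof in \cite[\S\S3, 5, 6, 10]{Levine} follows the classical plan of \cite{Chow, Roberts, Bloch}. After a transcendental extension of a semi-local base, one treats $\A^d$ by a generic translation, and reduces to this case by a generic linear projection and a descending induction on $e$. This calls for the estimates on projecting cones of \cite{MixMot}, a birationality theorem for the projection of a support, a separate treatment of ``induced'' components and of the closed fibers over $B$, and a specialization argument. The finite projections come from compactifications with geometrically irreducible fibers. We know of no other proof of the theorem in this generality. Kai \cite{Kai} follows the same plan for cycles with modulus, and Xu \cite{Xu} uses its first step for cubical cycles. D\'eglise, Feld and Jin \cite{DFJ} approach functoriality in a different way, at the price of working $\G_m$-stably.

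We retain the central idea of Levine's proof: by excision along a finite map $f:X\to\A^d$, a given class comes from $\A^d$, modulo supports in better position. There are three main changes.

First, we record the position of a support, on all faces and in all simplicial degrees, by one constructible function on $X$. We then use noetherian induction on the closed subset of $X$ where this function is allowed to be too large. As a result, $f$ has to be \'etale at only one point, and its ramification needs no study.

Second, we define the residual support by means of the correspondence $X\times_{\A^d}X$. The hypotheses of excision then follow directly from the definition. Cycles, birationality and induced components do not enter.

Third, we choose both $f$ and the homotopy over $B$ itself, one coordinate at a time, by avoiding finitely many cosets in a ring of functions. So there is no generic base extension, no specialization, and no distinction between the fibers over $B$.

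It remains to know that $X$ is Nisnevich locally finite over an affine space, which we deduce in \S\ref{sec:Norm} from one lemma on curves. The argument never requires $B$ to be semi-local, and it proves the Nisnevich local statement without Levine's Galois descent axiom.

Several of the tools are borrowed. Building a homotopy face by face, with corrections divisible by $t_0\cdots t_n$, is Suslin's method \cite{Suslin}. It was carried over to spectra by Friedlander and Suslin \cite[\S8]{FS}, and Ross \cite{Ross} combined it with Levine's excision argument in his work on quasi-finite supports. Stratification by fiber dimension appears in \cite{Levine, Kai}. Avoidance is used in place of general position over a base in \cite{GLL}, and prescribing values at points with small residue field is familiar from \cite{Poonen}. We also use B.~H.~Neumann's lemma on cosets \cite{Neumann} and a form of Nagata's substitution from the proof of Noether normalization. Local normalization theorems are found in \cite{Levine, Kai, DHKY}, and \S\ref{sec:Norm} is a shortening of the argument given there. Apart from Segal's theorem on realizations and Ramsey's theorem, we quote only foundational algebraic geometry.

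\section{Preliminaries}

\subsection{Homotopies}
Spectra are formed from pointed simplicial sets. Filtered colimits commute with stable homotopy groups, so we use them in place of filtered homotopy colimits. We write $M/M'$ for the mapping cone of a map $M'\to M$.

The homotopy groups of a simplicial spectrum are those of its total spectrum. The fat realization, which is built from the face maps alone, maps to the total spectrum by a natural weak equivalence \cite[Appendix A]{Segal}. Hence any family of maps $M_n\to Q_n$ commuting with the face maps induces a map $\pi_*M\to\pi_*Q$.

All maps between the ordered sets $[n]=\{0<\ldots<n\}$ will preserve the order. The two constant maps $[n]\to[1]$ are written $0$ and $1$.

\begin{lem}\label{lem:Homotopy}
Let $M$ and $Q$ be simplicial spectra. Suppose given a map $\phi_\sigma:M_n\to Q_n$ for each $n$ and each $\sigma:[n]\to[1]$, such that $\iota^*\phi_\sigma=\phi_{\sigma\iota}\iota^*$ for all injective $\iota:[m]\to[n]$. Then $\phi_0$ and $\phi_1$ induce the same map $\pi_*M\to\pi_*Q$.
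\end{lem}

\begin{proof}
The simplicial spectrum $n\mapsto\bigvee_{\sigma:[n]\to[1]}M_n$ has total spectrum $|M|\wedge\Delta[1]_+$, so the two inclusions of $M$ in it agree on homotopy groups. The $\phi_\sigma$ map it to $Q$, compatibly with the face maps.
\end{proof}

\subsection{Dimension}\label{sec:Dim}
Let $B=\Spec A$, where $A$ is a Dedekind domain or a field, and let $Y$ be of finite type over $B$. For $y\in Y$ lying over $b\in B$, put
\[
\delta(y):=\operatorname{trdeg}_{k(b)}k(y)-\dim\sO_{B,b}.
\]
For a subset $S\subset Y$, let $\delta(S)$ be the maximum of $\delta$ on $S$. We put $\delta(\emptyset)=\dim\emptyset=-\infty$. If $Y$ is irreducible and $S$ is closed, the dimension formula \cite[5.6.5]{EGA} gives
\begin{equation}\label{eqn:Codim}
\codim_YS=\delta(Y)-\delta(S).
\end{equation}
In particular, $\delta$ drops on passing to a proper closed subset of $Y$. For any morphism $Y\to Y'$ of such $B$-schemes, additivity of the transcendence degree gives
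\begin{equation}\label{eqn:Fiber}
\delta(Y)=\max_{y'\in Y'}\big(\delta(y')+\dim Y_{y'}\big),
\end{equation}
so $\delta$ does not increase on taking images. If $C$ is irreducible and dominates $B$, these formulas show that the fibers of $C\to B$ have dimension at most $\delta(C)$, and then that
\begin{equation}\label{eqn:Prod}
\delta(C\times_BY)\le\delta(C)+\delta(Y).
\end{equation}

We call a point {\em finite} if its residue field is finite. Such a point is closed. If all residue fields of $B$ are infinite, everything said below about finite points may be skipped.

\subsection{Avoiding cosets}
The second part of the next lemma is the abelian case of Neumann's lemma \cite{Neumann}.

\begin{lem}\label{lem:Avoid}
Let $G$ be an abelian group, and let $\Omega\subset G$ be the complement of a finite union of cosets of subgroups. Suppose that $g\in\Omega$.
\begin{enumerate}
\item For each sequence $u_1,u_2,\ldots$ in $G$, there are indices $a>b$ with $g+u_a-u_b\in\Omega$.
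\item $\Omega$ is not covered by finitely many cosets of subgroups of infinite index.
\end{enumerate}
\end{lem}

\begin{proof}
If (1) fails, label each pair $a>b$ by one of the removed cosets which contains $g+u_a-u_b$. By Ramsey's theorem, there are $a>b>c$ whose three pairs have the same label. That coset then contains
\[
(g+u_a-u_b)+(g+u_b-u_c)-(g+u_a-u_c)=g,
\]
a contradiction. For (2), it suffices by induction to remove one coset, and we may assume that it is $g+K$, with $K$ of infinite index. Apply (1) to a sequence whose terms are distinct modulo $K$.
\end{proof}

\section{Supports in the homotopy coniveau tower}

\subsection{The axioms}
We recall the setting of \cite{Levine}. Let $B$ be a regular noetherian separated scheme of dimension at most one, and let $\Sm/B$ be the category of smooth $B$-schemes of finite type. Fix $q\ge0$. Consider the pairs $(Y,W)$ with $Y\in\Sm/B$ and $W\subset Y$ closed of codimension at least $q$. A map $(Y,W)\to(Y',W')$ is a $B$-morphism $g:Y\to Y'$ with $g^{-1}(W')\subset W$.

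Throughout, $E$ is a contravariant functor $(Y,W)\mapsto E^W(Y)$ from these pairs to spectra, taking disjoint unions to sums up to weak equivalence. The following conditions on $E$ are those of \cite[\S4]{Levine}.

\medskip\noindent
{\em Axiom 1 (localization).} Each $E^\emptyset(Y)$ is contractible. For $W'\subset W$ closed, restriction gives a weak equivalence
\[
E^W(Y)/E^{W'}(Y)\to E^{W\setminus W'}(Y\setminus W')/E^\emptyset(Y\setminus W').
\]

\noindent
{\em Axiom 2 (excision).} If $g:Y'\to Y$ is \'etale and $g^{-1}(W)\to W$ is an isomorphism of reduced schemes, then $g^*:E^W(Y)\to E^{g^{-1}(W)}(Y')$ is a weak equivalence.

\medskip\noindent
{\em Axiom 3 (Galois descent).} Suppose that $B$ has a finite point, and let $B'\to B$ be a finite \'etale Galois cover with group $G$ of order $r$. With $r$ inverted, $E^W(Y)$ is the homotopy fixed point spectrum of $E^{W_{B'}}(Y_{B'})$. That is,
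\[
\pi_*E^W(Y)[1/r]\xrightarrow{\sim}\big(\pi_*E^{W_{B'}}(Y_{B'})[1/r]\big)^G.
\]

\subsection{Good position}
Let $\Delta^n=\Spec\Z[t_0,\ldots,t_n]/(\sum t_i-1)$. Its {\em faces} are the images of the maps $\Delta^m\to\Delta^n$ given by the injections $[m]\to[n]$. Let $\oD^n\subset\Delta^n$ be the open subscheme $t_0\cdots t_n\ne0$.

Take $X\in\Sm/B$. A {\em simplicial closed subset} $W$ of $X\times\Delta^*$ consists of closed subsets $W_n\subset X\times\Delta^n$ such that each structure map $\Delta^m\to\Delta^n$ pulls $W_n$ back into $W_m$. It gives a simplicial spectrum $E^W$, with terms $E^{W_n}(X\times\Delta^n)$. We say that $W$ is {\em finitely generated} if it is the union of all the pull-backs of finitely many closed subsets.

A {\em support condition} $\sS$ consists of sets $\sS(n)$ of closed subsets of $X\times\Delta^n$, stable under finite unions, passage to closed subsets, and pull-back by the structure maps. It gives the simplicial spectrum
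\[
E^\sS:\ n\mapsto\colim_{W\in\sS(n)}E^W(X\times\Delta^n).
\]
For a simplicial closed subset, $W\in\sS$ means that $W_n\in\sS(n)$ for all $n$. Then $E^\sS$ is the filtered colimit of the $E^W$ with $W\in\sS$ finitely generated.

\begin{defin}
Let $\sC$ be a finite set of irreducible locally closed subsets of $X$, and $e:\sC\to\N$ a function. A closed subset $W\subset X\times\Delta^n$ belongs to $\sS^{(q)}_X(n)$ if
\[
\codim_{X\times F}W\cap(X\times F)\ge q
\]
for every face $F$. It belongs to $\sS^{(q)}_{X,\sC,e}(n)$ if moreover
\[
\codim_{C\times F}W\cap(C\times F)\ge q-e(C)
\]
for every $F$ and every $C\in\sC$. The simplicial spectra given by these two support conditions are written $E^{(q)}(X,-)$ and $E^{(q)}(X,-)_{\sC,e}$.
\end{defin}

For $p:U\to X$ \'etale, $p^*\sC$ is the set of irreducible components of the $p^{-1}(C)$, and $p^*e$ takes the value $e(C)$ on the components of $p^{-1}(C)$. Here is the result to be proved. It is \cite[Theorem 2.6.2]{Levine}, except that Axiom 3 is assumed there in both parts.

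\begin{thm}\label{thm:main}
Let $B$, $X$, $\sC$ and $e$ be as above, with every $C\in\sC$ dominating an irreducible component of $B$. Let $E$ satisfy Axioms 1 and 2.
\begin{enumerate}
\item Each $x\in X$ has a basis of Nisnevich neighborhoods $p:U\to X$, determined by $X$ and $x$ alone, for which
\begin{equation}\label{eqn:Main}
E^{(q)}(U,-)_{p^*\sC,p^*e}\to E^{(q)}(U,-)
\end{equation}
is a weak equivalence. Thus \eqref{eqn:Main} is a local weak equivalence of presheaves on the small Nisnevich site of $X$.
\item Let $B=\Spec k$ for a field $k$. If $k$ is finite, let $E$ also satisfy Axiom 3. Then \eqref{eqn:Main} is a weak equivalence for every affine open $U\subset X$. Thus it is a local weak equivalence for the Zariski topology.
\end{enumerate}
\end{thm}

\subsection{The excess function}\label{sec:Excess}
From here through \S\ref{sec:Affine} we assume that $B=\Spec A$ as in \S\ref{sec:Dim}, that $X=\Spec R$ is smooth of pure relative dimension $d$ over $B$, and that each $C\in\sC$ dominates $B$. We may and do assume that the components of $X$ belong to $\sC$, with $e=0$. Affine spaces are taken over $B$, and $0\subset\A^d$ is the zero section. For $x\in X$, put
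\[
\rho(x):=\min_{C\in\sC,\ x\in C}\big(\delta(C)-\delta(x)+e(C)\big).
\]
Then $0\le\rho(x)\le d-\delta(x)\le d+1$.

\begin{defin}
For a closed subset $W\subset X\times\Delta^n$, the {\em excess} $\epsilon_W(x)$ is the least integer $j\ge0$ such that
\[
\dim W\cap(x\times F)\le\dim(x\times F)-q+j
\]
for all faces $F$. For a simplicial closed subset, put $\epsilon_W:=\max_n\epsilon_{W_n}$.
\end{defin}

The excess of a closed subset is a constructible function on $X$, by Chevalley's theorems \cite[1.8.4, 13.1.3]{EGA}. The excess of a finite union is the maximum of the excesses. A structure map $\Delta^m\to\Delta^n$ maps each face onto a face by an affine-linear surjection, so pull-back does not increase the excess. Hence $\epsilon_W$ is also constructible for a finitely generated simplicial closed subset $W$.

\begin{lem}\label{lem:Excess}
We have $W\in\sS^{(q)}_X$ if and only if $\epsilon_W\le d-\delta$, and $W\in\sS^{(q)}_{X,\sC,e}$ if and only if $\epsilon_W\le\rho$.
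\end{lem}

\begin{proof}
By \eqref{eqn:Codim} and \eqref{eqn:Fiber}, the condition imposed by $C$ and a face $F\cong\Delta^m$ of $\Delta^n$ is that, for all $x\in C$,
\[
\delta(x)+\dim W_n\cap(x\times F)\le\delta(C)+m-q+e(C).\qedhere
\]
\end{proof}

\section{Moving in affine space}

In this section we deform a map $X\to\A^d$ until it pulls a given support back to one in good position.

\subsection{One simplex}
We consider closed subsets $V\subset\A^d\times\Delta^n$ with
\begin{equation}\label{eqn:V}
\delta(V)\le d+n-q,\qquad\delta\big(V\cap(0\times\Delta^n)\big)\le n-q.
\end{equation}
Let $\mu:\A^{d+1}\to\A^d$ be the map $\mu(y)=(y_1y_{d+1},\ldots,y_dy_{d+1})$. The extra coordinate serves only to send certain finite points to $0$.

\begin{lem}\label{lem:Simplex}
Let $V$ satisfy \eqref{eqn:V}. Every $B$-morphism $X\times\Delta^n\to\A^{d+1}$ is congruent modulo $t_0\cdots t_n$ to a morphism $h$ for which the map $H(x,t):=(\mu h(x,t),t)$ satisfies
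\[
\dim H^{-1}(V)\cap(x\times\oD^n)\le n-q+\rho(x)\quad\text{for all }x\in X.
\]
\end{lem}

\begin{proof}
By \eqref{eqn:Fiber}, it is enough to arrange that, for each $C\in\sC$,
\begin{equation}\label{eqn:Goal}
\delta\big(H^{-1}(V)\cap(C\times\oD^n)\big)\le\delta(C)+n-q.
\end{equation}
The part of this intersection where $h_{d+1}=0$ is contained in the product $C\times_B(V\cap(0\times\Delta^n))$, so it obeys the bound by \eqref{eqn:Prod}. For the other part, put
\[
\Gamma_0:=\{(x,y,t)\in C\times_B\A^{d+1}\times\oD^n\mid y_{d+1}\ne0,\ (\mu(y),t)\in V\}.
\]
This embeds in $C\times_BV\times\G_m$, so $\delta(\Gamma_0)\le\delta(C)+n-q+d+1$. Let $\Gamma_i\subset\Gamma_{i-1}$ be defined by $y_i=h_i(x,t)$. The part in question is the image of $\Gamma_{d+1}$.

We choose $h_1,\ldots,h_{d+1}$ in turn, for all $C$ at once. Each $h_i$ ranges over a coset of the ideal $I=(t_0\cdots t_n)$ of functions on $X\times\Delta^n$. Let $\gamma$ be a generic point of $\Gamma_{i-1}$, with image $p\in X\times\oD^n$. If $p$ is not finite, the image of $I$ in $k(p)$ is a non-zero ideal of an infinite domain, hence is infinite. The condition $h_i(p)\ne y_i(\gamma)$ then excludes at most one coset of a subgroup of infinite index in $I$. By Lemma~\ref{lem:Avoid}(2), we can choose $h_i$ satisfying all these conditions.

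For $i=d+1$ we require also that $h_{d+1}(p)=0$ at each of the $p$ which are finite. By the Chinese remainder theorem, this confines $h_{d+1}$ to a coset of a subgroup of finite index in $I$, so the lemma still applies.

By induction on $i$, each irreducible component of $\Gamma_i$ either lies over a finite point of $X\times\oD^n$ or has $\delta\le\delta(\Gamma_0)-i$. The components of $\Gamma_d$ of the first kind miss $\Gamma_{d+1}$, because $y_{d+1}$ is invertible. Thus $\delta(\Gamma_{d+1})\le\delta(\Gamma_0)-d-1$, which proves \eqref{eqn:Goal}.
\end{proof}

\subsection{The homotopy}
For a $B$-morphism $f:X\to\A^d$, we write $f$ also for $f\times\id_{\Delta^n}$.

\begin{prop}\label{prop:Homotopy}
Let $f:X\to\A^d$ be a $B$-morphism, and let $V$ be a simplicial closed subset of $\A^d\times\Delta^*$ with each $V_n$ satisfying \eqref{eqn:V}. There are $B$-morphisms
\[
H_\sigma:X\times\Delta^n\to\A^d\times\Delta^n,\qquad\sigma:[n]\to[1],
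\]
with the following properties.
\begin{enumerate}
\item $H_0=f$, and $H_\sigma\circ(\id\times\iota)=(\id\times\iota)\circ H_{\sigma\iota}$ for injective $\iota:[m]\to[n]$.
\item For each closed $V'\subset V_n$, the excess of $H_\sigma^{-1}(V')$ is at most $\max(\rho,\epsilon_{f^{-1}(V')})$. For $\sigma=1$ it is at most $\rho$.
\end{enumerate}
\end{prop}

\begin{proof}
We take $H_\sigma(x,t)=(\mu h_\sigma(x,t),t)$, with
\[
h_\sigma:=(f,1)+\sum_{\iota:[m]\hookrightarrow[n]}t_{\iota(0)}\cdots t_{\iota(m)}\cdot v_{\sigma\iota}(t_{\iota(0)},\ldots,t_{\iota(m)}).
\]
Here $v_\tau\in R[t_0,\ldots,t_m]^{d+1}$ is to be chosen for each $\tau:[m]\to[1]$, and $v_\tau:=0$ for $\tau=0$. Restriction to a face kills the terms whose $\iota$ does not factor through that face, so (1) holds for any choice. For $\sigma\ne0$ we choose $v_\sigma$ by induction on $n$. It enters $h_\sigma$ only in the term $t_0\cdots t_nv_\sigma$, so we can make $H_\sigma$ satisfy the conclusion of Lemma~\ref{lem:Simplex} for $V_n$.

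Each face is a union of sets $\iota(\oD^m)$ of no greater dimension, so it suffices to check the bounds in (2) over these sets. If $\sigma\iota=0$, then $H_\sigma$ agrees there with $f$. If $\sigma\iota\ne0$, which is always so for $\sigma=1$, the restriction of $H_\sigma^{-1}(V')$ lies in $H_{\sigma\iota}^{-1}(V_m)$, and the bound of Lemma~\ref{lem:Simplex} applies.
\end{proof}

\section{Moving by a finite projection}

\subsection{Small points}
A {\em generator} of a finite field will mean a non-zero element which generates it over the prime field. A field with $r$ elements has at least $r-1-2\sqrt r$ generators, each with at most $\log_2r$ conjugates. So we can fix an integer $N$, depending only on $d$, such that every finite field with more than $N$ elements has $d+3$ pairwise non-conjugate generators.

Call a point {\em small} if its residue field has at most $N$ elements. The scheme $X$ has only finitely many small points. Indeed, the equations $g^r=g$, for all $g\in R$, define a closed subscheme all of whose points are finite, and such a noetherian scheme has finitely many points.

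\subsection{The choice of projection}

\begin{prop}\label{prop:Proj}
Suppose that $X$ admits a finite $B$-morphism to $\A^d$ and has at most one small point. Take $z\in X$, and let $\epsilon:X\to\N$ be a constructible function with $\epsilon\le d-\delta$. Then there are a finite $B$-morphism $f:X\to\A^d$ and an open neighborhood $O$ of $z$ on which $f$ is \'etale, with the following properties.
\begin{enumerate}
\item Let $y$ be a point of $X\times_{\A^d}X$ off the diagonal, with projections $x$ and $w$. Then either $\epsilon(w)\le\rho(x)$, or else $x\notin O$ and $\epsilon(w)=\epsilon(x)$.
\item $\epsilon(w)+\delta(w)\le0$ for all $w\in f^{-1}(0)$.
\end{enumerate}
\end{prop}

\begin{proof}
Partition $X$ into finitely many locally closed subsets $S$ on which $\epsilon$ has a constant value $\epsilon(S)$. Then $\delta(S)\le d-\epsilon(S)$. For each $C\in\sC$ and each $S$, let $Y$ be the complement of the diagonal in $C\times_BS$. By \eqref{eqn:Prod},
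\[
\delta(Y)\le\delta(C)+d-\epsilon(S).
\]
Call a point of $Y$ {\em harmless} if it is finite and its projections $x,w$ satisfy $x\ne z$ and $\epsilon(x)=\epsilon(w)$.

Given $f=(f_1,\ldots,f_d)$, let $S_i\subset S$ be defined by $f_1=\ldots=f_i=0$, and let $Y_i\subset Y$ be defined by $p_1^*f_j=p_2^*f_j$ for $j\le i$. We start with any finite $f$ and replace its coordinates one at a time. After the $i$th step, $f$ will still be finite and, for all $S$ and $Y$,
\begin{enumerate}
\item[(a)] $df_1,\ldots,df_i$ are linearly independent in $\Omega_{X/B}\otimes k(z)$;
\item[(b)] $\delta(S_i)\le\delta(S)-i$;
\item[(c)] each irreducible component of $Y_i$ is a harmless point or has $\delta\le\delta(Y)-i$.
\end{enumerate}

Suppose this done for $i=d$. Then (b) gives (2), and $f$ is \'etale at $z$ by (a). Let $O$ be the \'etale locus of $f$, minus the first projections of the finitely many harmless components of the $Y_d$. Given $y$ as in (1), take $S$ containing $w$, and $C$ attaining the minimum in the definition of $\rho(x)$. Then $y\in Y_d$. If $y$ is a harmless component, the second alternative in (1) holds. Otherwise (c) gives $\delta(x)\le\delta(y)\le\delta(C)-\epsilon(w)$, whence $\epsilon(w)\le\rho(x)$.

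We turn to the $i$th step. As $\Omega_{X/B}$ has rank $d\ge i$, there is a non-zero $A$-derivation $\partial:R\to k(z)$ killing $f_1,\ldots,f_{i-1}$. To obtain (a)--(c), it suffices to replace $f_i$ by a function $g\in R$ such that
\begin{enumerate}
\item[(a$'$)] $\partial g\ne0$ in $k(z)$;
\item[(b$'$)] $g(w)\ne0$ for each generic point $w$ of each $S_{i-1}$;
\item[(c$'$)] $\alpha(g)\ne\beta(g)$ for each generic point $y$ of each $Y_{i-1}$ which is not harmless. Here $\alpha\ne\beta$ are the two maps $R\to k(y)$.
\end{enumerate}
Each of these finitely many conditions is attached to a point $z$, $w$ or $y$, and excludes a subgroup of $R$.

\medskip\noindent
{\em Finite points.} Give $z$ a color of its own, and color every other point $x$ of $X$ by $\epsilon(x)$. This uses at most $d+3$ colors. By the choice of $N$, we can assign a generator of $k(x)$ to each finite point $x$ so that points of different colors receive different minimal polynomials over the prime field. The small point, if there is one, causes no trouble, since no other point has an isomorphic residue field.

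If $z$ is finite, with $r=|k(z)|$, then $\partial$ is zero on $\mathfrak m_z^2$ but not on $\mathfrak m_z$, because $\partial(h^r-h)=-\partial h$. So the Chinese remainder theorem gives a $g$ which takes the assigned values on any given finite set of finite points, and which satisfies (a$'$) if $z$ is finite.

With this set large enough, $g$ satisfies all the conditions attached to finite points. This is clear for (b$'$). In (c$'$), the projections of a finite point $y$ which is not harmless either have different colors or are both equal to $z$. In the first case $\alpha(g)$ and $\beta(g)$ have different minimal polynomials. In the second, $\alpha$ and $\beta$ give distinct embeddings of $k(z)$, so they differ on its generator $g(z)$.

\medskip\noindent
{\em The other points.} We claim that each remaining condition excludes a subgroup of infinite index. This is clear for (b$'$). In (c$'$), the map $\lambda=\alpha-\beta$ satisfies
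\[
\lambda(gh)=\alpha(g)\lambda(h)+\lambda(g)\beta(h).
\]
Fixing $h$ with $\lambda(h)\ne0$, we see that if $\lambda(R)$ is finite, then so is $\alpha(R)$. Then $\beta(R)$ and $k(y)$ are finite as well. The same argument applies to (a$'$), by the Leibniz rule. Lemma~\ref{lem:Avoid}(2) now gives a $g$ satisfying all the conditions.

\medskip\noindent
{\em Finiteness.} Let $u$ be the old coordinate $f_i$, and let $A'\subset R$ be the $A$-algebra generated by the other coordinates. As $R$ is finite over $A'[u]$, there is an equation
\[
g^s+c_1(u)g^{s-1}+\ldots+c_s(u)=0,
\]
where the $c_j$ are polynomials over $A'$. Apply Lemma~\ref{lem:Avoid}(1) to the high powers of $u$. We obtain exponents $a>b$, both larger than the degrees of the $c_j$, such that $g':=g+u^a-u^b$ still satisfies (a$'$)--(c$'$). Substituting $g=g'-u^a+u^b$ gives an equation for $u$ over $A'[g']$ with leading term $\pm u^{as}$. Hence $R$ is finite over $A'[g']$, and we replace $f_i$ by $g'$.
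\end{proof}

\subsection{The residual support}\label{sec:Residual}
Let $X$ and $z$ be as in Proposition~\ref{prop:Proj}, and let $W\in\sS^{(q)}_X$ be a finitely generated simplicial closed subset. Take the $f$ and $O$ which the proposition gives for $\epsilon=\epsilon_W$.

Since $f$ is \'etale on $O$, the diagonal of $O$ is open in $X\times_{\A^d}X$. Let $P$ be its closed complement. The projections $p_1,p_2:P\to X$ are finite. Put
\[
W^+_n:=(p_1\times\id)\big((p_2\times\id)^{-1}(W_n)\big),\qquad V_n:=f(W_n).
\]
Images commute with base change, so $W^+$ and $V$ are simplicial closed subsets.

\begin{lem}\label{lem:Residual}
We have $\epsilon_{W^+}\le\rho$ on $O$, and $\epsilon_{W^+}\le\max(\rho,\epsilon_W)$ on $X$. Each $V_n$ satisfies \eqref{eqn:V}.
\end{lem}

\begin{proof}
A geometric fiber of $W_n^+$ over $x$ is a finite union of geometric fibers of $W_n$ over points $w=p_2(y)$, with $y\in P$ and $p_1(y)=x$. If such a $y$ lies on the diagonal, then $w=x\notin O$. If not, Proposition~\ref{prop:Proj}(1) applies. This gives the bounds on $\epsilon_{W^+}$.

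Next, $\delta(V_n)\le\delta(W_n)\le d+n-q$. By \eqref{eqn:Fiber} and Proposition~\ref{prop:Proj}(2),
\[
\delta\big(V_n\cap(0\times\Delta^n)\big)\le\max_{w\in f^{-1}(0)}\big(\delta(w)+n-q+\epsilon_W(w)\big)\le n-q.\qedhere
\]
\end{proof}

\section{The moving lemma}

In this section $E$ satisfies Axioms 1 and 2.

\subsection{Excision}
The following is our form of the excision step of \cite[\S6.1]{Levine}.

\begin{lem}\label{lem:Excision}
In the situation of \S\ref{sec:Residual}, let $T\in\sS^{(q)}_X$ be a simplicial closed subset containing $W^+$, and put $V':=f(W\cap T)$. Then $f^{-1}(V)\subset W\cup T$ and $f^{-1}(V')\subset T$, and
\[
f^*:E^V/E^{V'}\to E^{W\cup T}/E^T
\]
is a weak equivalence.
\end{lem}

\begin{proof}
We work in a fixed degree $n$, which we drop from the notation for the supports. Since $T\supset W^+$, the definition of $P$ shows that, for geometric points,
\[
(x,t)\notin T,\quad(w,t)\in W,\quad f(x)=f(w)\quad\Longrightarrow\quad x=w\in O.
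\]
This gives both inclusions. It also shows that $W\setminus T$ lies in $O\times\Delta^n$, and that $f:W\setminus T\to V\setminus V'$ is bijective on geometric points.

Thus $W\setminus T$ is the inverse image of $V\setminus V'$ under the \'etale map
\[
f:(O\times\Delta^n)\setminus T\to(\A^d\times\Delta^n)\setminus V'.
\]
It maps isomorphically onto $V\setminus V'$, since a surjective radicial \'etale map is an isomorphism \cite[17.9.1]{EGA}. In the sequence
\[
E^{V\setminus V'}\big((\A^d\times\Delta^n)\setminus V'\big)\to E^{W\setminus T}\big((X\times\Delta^n)\setminus T\big)\to E^{W\setminus T}\big((O\times\Delta^n)\setminus T\big),
\]
the second map and the composite are therefore weak equivalences, by Axiom 2. So is the first map, and Axiom 1 identifies it with the map of the lemma.
\end{proof}

\subsection{Schemes finite over affine space}\label{sec:Affine}

\begin{thm}\label{thm:Affine}
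Let $X$, $\sC$ and $e$ be as in \S\ref{sec:Excess}. Suppose that $X$ admits a finite $B$-morphism to $\A^d$ and has at most one small point. Then $E^{(q)}(X,-)_{\sC,e}\to E^{(q)}(X,-)$ is a weak equivalence.
\end{thm}

\begin{proof}
For $Z\subset X$ closed, define a support condition by
\[
\sS_Z(n):=\{W\in\sS^{(q)}_X(n)\mid\epsilon_W\le\rho\text{ on }X\setminus Z\}.
\]
By Lemma~\ref{lem:Excess}, this is $\sS^{(q)}_{X,\sC,e}$ for $Z=\emptyset$ and $\sS^{(q)}_X$ for $Z=X$. We show by noetherian induction on $Z$ that $E^{\sS_\emptyset}\to E^{\sS_Z}$ is a weak equivalence.

Suppose that $Z\ne\emptyset$, and choose $z\in Z$. Let $\sS'$ be the directed union of the $\sS_{Z'}$, over the closed subsets $Z'\subset Z$ which miss $z$. By induction, $E^{\sS_\emptyset}\to E^{\sS'}$ is a weak equivalence. It remains to show that $\pi_*Q=0$, where
\[
Q:=E^{\sS_Z}/E^{\sS'}.
\]

An element $\xi\in\pi_*Q$ comes from $E^W/E^{W'}$, for some finitely generated $W'\subset W$ with $W\in\sS_Z$ and $W'\in\sS'$. Apply \S\ref{sec:Residual} to $W$ and $z$. By Lemma~\ref{lem:Residual}, $W^+$ is in $\sS_{Z\setminus O}$, so $T:=W'\cup W^+$ is in $\sS'$. The map $E^W/E^{W'}\to Q$ factors through $E^{W\cup T}/E^T$. By Lemma~\ref{lem:Excision}, $\xi$ is therefore in the image of the map on homotopy groups induced by
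\[
f^*:M:=E^V/E^{V'}\to Q.
\]

Now take the maps $H_\sigma$ of Proposition~\ref{prop:Homotopy} for $f$ and $V$. We have $f^{-1}(V)\subset W\cup T\in\sS_Z$ and $f^{-1}(V')\subset T\in\sS'$. Part (2) of that proposition thus gives
\[
H_\sigma^{-1}(V_n)\in\sS_Z(n),\qquad H_\sigma^{-1}(V'_n)\in\sS'(n),\qquad H_1^{-1}(V_n)\in\sS'(n).
\]
By the first two relations we have maps $H_\sigma^*:M_n\to Q_n$. They satisfy the hypothesis of Lemma~\ref{lem:Homotopy}, so $f^*=H_0^*$ and $H_1^*$ agree on $\pi_*M$. By the third relation, $H_1^*$ factors through the contractible $E^{\sS'}/E^{\sS'}$. Hence $\xi=0$.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:main}}
For (1) we use Proposition~\ref{prop:Norm}, whose proof is independent of the foregoing and is given in the next section.

Let $(X',x')$ be any Nisnevich neighborhood of $x$. Shrinking it, we may assume that it has pure relative dimension $d$ and no small point other than possibly $x'$. Proposition~\ref{prop:Norm} gives a Nisnevich neighborhood $U\to X'$ with a single point over $x'$, an affine \'etale $B$-scheme $B'$, and a finite $B$-morphism $U\to\A^d_{B'}$. Passing to components, we take $U$ and $B'$ connected. The neighborhoods $p:U\to X$ so obtained form a basis, and involve only $X$ and $x$.

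Now $B'$ is the spectrum of a Dedekind domain or a field. Since $B'\to B$ is \'etale, $U$ is smooth over $B'$, and the members of $p^*\sC$ dominate $B'$. A small point of $U$ maps to a small point of $X'$, so $U$ has at most one. Theorem~\ref{thm:Affine}, applied to the restriction of $E$ to $\Sm/B'$, shows that \eqref{eqn:Main} is a weak equivalence. The same holds at every point of every \'etale $X$-scheme, which gives the assertion on presheaves.

For (2), we may assume by additivity that $U$ is connected, of dimension $d$. It is finite over $\A^d_k$ by Noether normalization. If $k$ has more than $N$ elements, there are no small points, and Theorem~\ref{thm:Affine} applies.

Otherwise, let $L/k$ be a finite extension with $|L|>N$, with Galois group $G$ of order $r$. Let $Q$ and $Q_L$ be the cones of \eqref{eqn:Main} for $U$ and $U_L$. Then $\pi_*Q_L=0$ by Theorem~\ref{thm:Affine}. In both support conditions on $U_L$, the supports pulled back from $U$ are cofinal, as one sees by taking unions of conjugates. The functor $(-)[1/r]^G$ is exact and commutes with filtered colimits. Axiom 3 therefore shows that
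\[
\pi_*Q[1/r]\to(\pi_*Q_L[1/r])^G
\]
is an isomorphism, first in each simplicial degree, then on each skeleton of the fat realization by the five lemma, and so on the total spectra. Thus $\pi_*Q[1/r]=0$. Taking two coprime values of $r$ gives $\pi_*Q=0$.\qed

\section{Local normalization}\label{sec:Norm}

This section supplies the finite morphisms used above.

\begin{prop}\label{prop:Norm}
Let $X\in\Sm/B$ have relative dimension $d$ at a point $x$. There are a Nisnevich neighborhood $U\to X$ of $x$ with a single point over $x$, an affine \'etale $B$-scheme $B'$, and a finite $B$-morphism $U\to\A^d_{B'}$.
\end{prop}

\subsection{Curves}
The stabilization of $H^1$ in the next proof is taken from \cite[\S10.1]{Levine}. Twisting by the ideal of the boundary lets us apply it to an arbitrary projective closure.

\begin{lem}\label{lem:Curve}
Let $\Lambda$ be a henselian regular local ring, and $Y$ a smooth affine $\Lambda$-scheme of relative dimension one. Each point $y$ of the closed fiber has an open neighborhood in $Y$ which admits a finite $\Lambda$-morphism to $\A^1_\Lambda$.
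\end{lem}

\begin{proof}
We may assume that $Y$ is integral and, after specializing, that $y$ is closed. Take a function $a$ on $Y$ which restricts to a uniformizer of the closed fiber at $y$. The subscheme $a=0$ is quasi-finite over $\Lambda$ at $y$. Since $\Lambda$ is henselian, its local scheme $D$ at $y$ is open and closed in it and is finite over $\Lambda$ \cite[18.5.11]{EGA}. Thus $D$ is an effective Cartier divisor on $Y$.

Let $\bar Y$ be the closure of $Y$ in some projective space over $\Lambda$, and let $\sJ$ be the ideal sheaf of $\bar Y\setminus Y$. Being finite over $\Lambda$, $D$ is closed in $\bar Y$. So it is a Cartier divisor there, and we have exact sequences
\[
0\to\sJ((m-1)D)\to\sJ(mD)\to\sO_{\bar Y}(mD)|_D\to0.
\]
Since $D$ is local, the last term is isomorphic to $\sO_D$ and has no $H^1$. The maps
\[
H^1(\bar Y,\sJ)\to H^1(\bar Y,\sJ(D))\to H^1(\bar Y,\sJ(2D))\to\ldots
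\]
are therefore surjections of finitely generated $\Lambda$-modules, and so are eventually bijective. For large $m$, it follows that $\sJ(mD)$ has a global section $s$ which generates $\sO_{\bar Y}(mD)|_D$.

The section $s$ and the canonical section $s_0$ generate $\sO_{\bar Y}(mD)$, so they define a proper morphism $(s_0:s):\bar Y\to\PP^1_\Lambda$. The inverse image of $\A^1_\Lambda$ is the open set $s\ne0$. It contains $y$ and lies in $Y$. It is affine, being the non-vanishing locus of a section of a line bundle on the affine scheme $Y$. A proper affine morphism is finite, so this is the required neighborhood.
\end{proof}

\subsection{The induction}

\begin{proof}[Proof of Proposition~\ref{prop:Norm}]
If $d=0$, take $U=B'$ to be an affine open neighborhood of $x$ which is \'etale over $B$.

Let $d>0$. Shrinking $B$ and $X$, we may assume that both are affine and that $X$ is \'etale over $\A^d_B$. Then $X$ is a smooth curve over $T:=\A^{d-1}_B$. Let $t\in T$ be the image of $x$, and apply Lemma~\ref{lem:Curve} over the henselization of $\sO_{T,t}$. By passage to the limit \cite[\S8]{EGA}, there are a Nisnevich neighborhood $(T',t')$ of $t$, an open neighborhood $U'$ of $(x,t')$ in $X\times_TT'$, and a finite $T'$-morphism $U'\to\A^1_{T'}$. Shrinking $T'$, we may assume that $t'$ is its only point over $t$.

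By induction there is a Nisnevich neighborhood $T''\to T'$, with a single point over $t'$, which is finite over $\A^{d-1}_{B'}$ for some affine \'etale $B$-scheme $B'$. Then $U:=U'\times_{T'}T''$ is a Nisnevich neighborhood of $x$ with a single point over $x$, and the composite
\[
U\to\A^1_{T''}\to\A^d_{B'}
\]
is finite.
\end{proof}

\end{document}
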